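\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ext}{{\textstyle\bigwedge}^2}

\begin{document}

\title[A Calabi-Yau threefold with Brauer group of order $128$]
{A Calabi-Yau threefold with Brauer group of order $128$}
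\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By a Calabi-Yau threefold we mean a non-singular complex projective threefold
$X$ with trivial canonical bundle and $b_1(X)=0$. Its Brauer group $\Br(X)$ is
finite and isomorphic to $H_2(X,\ZZ)_{tors}$, and one would like to know how
large this group can be. Among toric hypersurfaces the orders $2$, $3$ and $5$
occur (\cite{BK}). Free quotients provide the groups $(\ZZ/3\ZZ)^2$
(\cite{BKOS}) and $(\ZZ/2\ZZ)^3$ (\cite{HK}). Gross and Pavanelli \cite{GPa}
proved that the simply connected threefold $V^1_{8,y}$ of Gross and Popescu
\cite{GPo} has Brauer group $(\ZZ/8\ZZ)^2$. Their example has since been
studied in connection with derived equivalence (\cite{Bak}, \cite{Sch}) and
mirror symmetry (\cite{HT}). To our knowledge no Calabi-Yau threefold with a
larger Brauer group has been found, whatever its fundamental group.

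In this note we give a Calabi-Yau threefold with fundamental group $\ZZ/2\ZZ$
and Brauer group $(\ZZ/4\ZZ)^2\oplus(\ZZ/2\ZZ)^3$, of order $128$
(Theorem \ref{main}). Its universal cover is a small resolution of an
intersection of four diagonal quadrics with $64$ nodes. Such intersections were
found, in other coordinates, by Hua \cite{Hua}, who showed that they contain
pencils of Barth's $(2,4)$-polarized abelian surfaces \cite{Barth} and used them
to produce large fundamental groups.

Like $V^1_{8,y}$, our example is fibred in abelian surfaces degenerating to
elliptic scrolls whose rulings all have the same degree. We show that among all
Calabi-Yau threefolds with such a fibration the two examples are extremal: the
Brauer group has order at most $128$, and at most $64$ in the simply connected
case (Theorem \ref{bound}). So in this class the fundamental group of our
example cannot be avoided. We do not know whether either bound holds for
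Calabi-Yau threefolds in general.

\section{The example}

Choose $\alpha_1,\alpha_2,\alpha_3\in\CC$ with
$\alpha_1^2+\alpha_2^2+\alpha_3^2=-1$ and $\alpha_j^2\neq 0,-1$, and put
\[
a=(a_{jk})_{0\le j,k\le 3}=\begin{pmatrix}
0&-\alpha_1&-\alpha_2&-\alpha_3\\
\alpha_1&0&-\alpha_3&\alpha_2\\
\alpha_2&\alpha_3&0&-\alpha_1\\
\alpha_3&-\alpha_2&\alpha_1&0
\end{pmatrix}.
\]
If $\CC^4$ is identified with the complexified quaternions, $a$ is left
multiplication by $\alpha_1\mathbf i+\alpha_2\mathbf j+\alpha_3\mathbf k$, so
$a^2=1$. Let $Y\subseteq\PP^7$, with coordinates $x_0,\ldots,x_3,y_0,\ldots,y_3$,
be given by
\begin{equation}\label{eqs}
y_j^2=\sum_{k=0}^3a_{jk}x_k^2,\qquad 0\le j\le 3.
\end{equation}
It is a finite cover of $\PP^3$, hence a complete intersection. As $a$ is
skew-symmetric, the vector $z=(x_0y_0,\ldots,x_3y_3)$ satisfies $\sum z_j^2=0$
on $Y$. The two-dimensional right ideals of the quaternions form one of the two
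families of planes in this quadric cone. Call this family $B\cong\PP^1$, and set
\[
\tilde Y=\{(p,\Pi)\in Y\times B\,|\,z(p)\in\Pi\}.
\]
The involution $\iota(x,y)=(x,-y)$ acts on $\tilde Y$ over $B$. Our example is
\[
\pi:X_\alpha=\tilde Y/\iota\rightarrow B.
\]
The sheaf $\shO_{\PP^7}(1)$ descends to a $\pi$-ample line bundle $H$ on
$X_\alpha$. We write $A$ for a non-singular fibre. Homology has integer
coefficients unless others are indicated.

\begin{theorem}\label{basic}
\begin{enumerate}
\item The singularities of $Y$ are $64$ ordinary double points, and
$\tilde Y\rightarrow Y$ is a small resolution.
\item $X_\alpha$ is a Calabi-Yau threefold with fundamental group $\ZZ/2\ZZ$.
\item The $32$ images in $X_\alpha$ of the exceptional curves are sections of
$\pi$. The quotient of $H_2(X_\alpha)$ by their classes is $\ZZ$.
\item The fibres of $\pi$ are reduced, and the general one is an abelian surface.
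\item $H^2.A=8$ and $c_2(X_\alpha).H=32$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Up to sign, the $2\times2$ minors of $a$ are of the form $\alpha_j\alpha_k$
or $1+\alpha_j^2$, and the $3\times 3$ minors are the entries of $a^{-1}=a$. So
the only minors which vanish are the principal ones of sizes $1$ and $3$. Hence
four columns of the coefficient matrix of (\ref{eqs}) are dependent exactly when
they belong to one of the eight sets of variables
\begin{equation}\label{sets}
\{x_j\}\cup\{y_k\,|\,k\neq j\},\qquad \{y_j\}\cup\{x_k\,|\,k\neq j\}.
\end{equation}
No two of these sets share three elements. Thus any three columns are
independent and any five have rank four. It follows that a point of $Y$ has at
least four non-zero coordinates, and that it is singular exactly when it has
only four. These then form one of the sets (\ref{sets}). There are eight such
points for each set, and they are the points where $z=0$.

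Near a singular point with $x=(1,0,0,0)$, the last three equations (\ref{eqs})
define a non-singular fourfold in the chart $x_0=1$. On it $z_0,\ldots,z_3$ are
local coordinates, and the first equation reads $\sum z_j^2=0$. The same applies
to the other indices, and with $x$ and $y$ exchanged. So each singular point is
a node, and $\tilde Y$ is locally a standard small resolution.

(2), (3) The Lefschetz theorem, which is valid for singular complete
intersections, gives $\pi_1(\tilde Y)=\pi_1(Y)=0$ and $H_2(Y)=\ZZ$. Since $a$ is
invertible, $\iota$ acts freely. It has determinant $1$ and fixes the equations,
so it preserves the holomorphic three-form. The exceptional curves
$\{p\}\times B$ are sections. The quotient in (3) is $H_2(Y/\iota)$. This group
is infinite because $H$ is non-zero on it, and it is a quotient of $H_2(Y)$
because the group homology $H_2(\ZZ/2\ZZ)$ vanishes.

(4) Suppose a component of the fibre of $\tilde Y$ over $\Pi$ missed the
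exceptional curves. Then $z$ would map this surface to $\PP(\Pi)=\PP^1$, with
$\shO(1)$ pulling back to an ample bundle, which is impossible. So each component
meets a section, and is reduced. The general fibres of $\tilde Y$ and $X_\alpha$
are connected, as there are sections, and have trivial canonical bundle. One is
an \'etale double cover of the other, so both are abelian.

(5) A tangent hyperplane to $\sum z_j^2=0$ cuts out on $Y$ a divisor of degree
$32$, the sum of a fibre and the analogous surface for the other family of
planes. Changing the sign of $y_0$ exchanges the two families, so fibres of
$\tilde Y$ have degree $16$. Riemann-Roch and $\chi(\shO_Y(1))=8$ give
$c_2(\tilde Y).H=64$. Both numbers are halved on $X_\alpha$.
\end{proof}

The lemmas in this section will be needed again in \S2. In them
$\pi:X\rightarrow B=\PP^1$ is any fibration of a Calabi-Yau threefold with
reduced fibres and with general fibre an abelian surface. Let $\Crit(\pi)$ be
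the zero scheme of $d\pi$ and $X^{\#}$ its complement. Let $\shN\rightarrow B$
be the N\'eron model \cite{BLR} of the Albanese variety of the generic fibre,
and $\lie$ its Lie algebra, a vector bundle on $B$. The idea of using $\shN$ and
$c_2(X)$ to count singular fibres is taken from \cite{GPa}.

\begin{lemma}\label{neron}
$X^{\#}$ is a torsor under $\shN$, and $\lie\cong\shO_B(-1)^{\oplus2}$. If
non-empty, $\Crit(\pi)$ is a Cohen-Macaulay curve of class $c_2(X)$.
\end{lemma}

\begin{proof}
Over an \'etale neighbourhood of $b\in B$ we may choose a section. The N\'eron
mapping property then gives a birational morphism $h:X^{\#}\rightarrow\shN$. It
is surjective, because each point of $\shN$ lies on a local section, which by
properness gives a section of $X$, necessarily contained in $X^{\#}$. Since
$K_X$ is trivial, the Jacobian determinant of $h$ is a function on the base.
Some component of $X^{\#}_b$ dominates a component of $\shN_b$, and $h$ is an
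isomorphism at its generic point, so this function is non-zero at $b$. Thus $h$
is \'etale, birational and surjective, hence an isomorphism.

We now have $\shT_{X^{\#}/B}=\pi^*\lie$. As $\Crit(\pi)$ has codimension at least
two, this gives a map $\gamma:\pi^*\lie\rightarrow\shT_X$, and
$\det\lie=\shO_B(-2)$. From $H^0(\shT_X)=H^0(\Omega^2_X)=0$ we get $H^0(\lie)=0$,
which determines $\lie$. Under $\ext\shT_X\cong\Omega^1_X$, the map $\ext\gamma$
agrees with $d\pi$ up to a constant on $X^{\#}$, and so on $X$. Therefore
$\Crit(\pi)$ is the degeneracy scheme of $\gamma$. It is then Cohen-Macaulay of
pure codimension two, and by the Porteous formula its class is
$c_2(\shT_X-\pi^*\lie)=c_2(X)$.
\end{proof}

\begin{lemma}\label{local}
Suppose the part of $\Crit(\pi)$ over $b$ is, as a scheme, a non-singular
elliptic curve $E$. Then $\shN_b$ is an extension of an elliptic curve by
$\CC^*$, and $X_b$ is a $\PP^1$-bundle over $E$ with two disjoint sections
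identified. A nearby fibre $A$ contains a three-torus $T$, a circle bundle over
$E$, which collapses to $E$ in $X_b$. The class $\delta\in H_1(A)$ of the circle
and the class $\varphi\in H^1(A)$ dual to $T$ are primitive,
$H_1(T)=\ker\varphi$, and the monodromy is $v\mapsto v\pm\varphi(v)\delta$. If
$H$ is $\pi$-ample and $l$ is a ruling of $X_b$, then
\[
H^2.A=2(H.l)(H.E),\qquad c_1(H|_A)(\delta,\cdot)=\pm(H.l)\varphi.
\]
\end{lemma}

\begin{proof}
The Hessian of $\pi$ is non-degenerate transverse to $E$, so $\pi$ is locally a
product of two coordinates. The normalization $S$ of $X_b$ is thus non-singular,
and the preimage $\tilde E$ of $E$ is an \'etale double cover. The monodromy is
unipotent, so the identity component of $\shN_b\cong S\setminus\tilde E$ is
semi-abelian by Grothendieck's criterion. It is not compact. It is not
$(\CC^*)^2$ either, since a surface with a non-singular boundary divisor has no
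weight four part in $H^2$. So it is a $\CC^*$-extension of an elliptic curve,
and has two ends. As $\tilde E$ has at most two components, $\shN_b$ is
connected, and $S$ is the $\PP^1$-bundle obtained by adding two sections to it.

By the local form of $\pi$, we get $A$ by removing tubular neighbourhoods of
these sections from $S$ and identifying the two boundary three-tori, and the
monodromy is the Dehn twist along the circles of the resulting torus $T$. This
gives the topological assertions. The first formula is computed on $S$. For the
second, $c_1(H|_A)(\delta,\cdot)$ vanishes on $H_1(T)$, so equals $e\varphi$ for
some $e$. The Pfaffian $H^2.A/2$ of $c_1(H|_A)$ is then $|e|(H.E)$.
\end{proof}

Note that $\ker\varphi=H_1(\shN_b)$, so the periods in $\ker\varphi$ extend to
holomorphic sections of $\lie$ near $b$.

We call $\pi$ a \emph{scroll fibration} if every singular fibre is as in Lemma
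\ref{local}, and some $\pi$-ample line bundle $H$ has the same degree on the
rulings of all of them. We do not require a section. By \cite{GPa} and Lemma
\ref{neron}, $V^1_{8,y}$ carries a scroll fibration.

\begin{proposition}\label{fibres}
$\pi:X_\alpha\rightarrow B$ is a scroll fibration with eight singular fibres,
and $H.l=1$ for each ruling $l$. The covering $\tilde Y\rightarrow X_\alpha$ is
trivial over each critical curve.
\end{proposition}

\begin{proof}
Let $\epsilon$ be the diagonal matrix of conjugation by one of
$1,\mathbf i,\mathbf j,\mathbf k$, and let $\lambda\in\{1,\sqrt{-1}\}$. The
involution $(x,y)\mapsto(\lambda^{-1}\epsilon y,\lambda\epsilon x)$ preserves
$Y$, because $a^2=1$, and it preserves $z$. So it acts on $\tilde Y$ over $B$.
Writing $x^2$ for the vector $(x_j^2)$, its fixed locus on $Y$ is given by
\[
y=\pm\lambda\epsilon x,\qquad ax^2=\lambda^2x^2.
\]
Here $z=\pm\lambda\epsilon x^2\neq0$, so this locus misses the nodes and is
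non-singular. The eigenspaces of $a$ are planes, so the locus consists of two
elliptic quartics, which are exchanged by $\iota$. Both lie in the fibre over the
right ideal $\Pi=\ker(\lambda^2\epsilon a\epsilon-1)$. At a fixed point $d\pi$ is
an invariant covector vanishing on the tangent line to the fixed curve, and hence
is zero.

The eight matrices $\lambda^2\epsilon a\epsilon$ arise from $a$ by changing the
signs of the $\alpha_j$ in all possible ways. The difference of any two is
invertible, since no non-empty partial sum of the $\alpha_j^2$ vanishes. So the
eight planes $\Pi$ are distinct, and we have found critical elliptic curves
$E_1,\ldots,E_8$ in eight different fibres of $X_\alpha$, with $H.E_i=4$. Their
total degree is $c_2(X_\alpha).H$. By Lemma \ref{neron}, $\Crit(\pi)$ is their
reduced union. Finally $H.l=1$ by Lemma \ref{local} and $H^2.A=8$.
\end{proof}

We turn to the homology of a scroll fibration. Fix a regular value $o\in B$ and
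disjoint arcs from $o$ to the $n$ critical values. Put $V=H_1(X_o)$, and
transport the classes of Lemma \ref{local} along the arcs to get $\delta_i\in V$
and $\varphi_i\in\Hom(V,\ZZ)$. Let $\omega$ be the $\QQ$-valued symplectic form
$c_1(H)/(H.l)$ on $V$. We choose signs so that
$\varphi_i=\omega(\delta_i,\cdot)$. Set
\begin{gather*}
L=\sum_i\ZZ\delta_i,\qquad L^*=\{v\in V_\QQ\,|\,\omega(L,v)\subseteq\ZZ\},
\qquad K=L^*/V,\\
R=\sum_i\delta_i\wedge\ker\varphi_i\subseteq\ext V,\qquad
\Theta=(\ext V/R)_{tors}.
\end{gather*}
Monodromy acts trivially on $V/L$ and $\ext V/R$, so $L$ and $R$ do not depend
on the arcs. The group $K$ consists of the monodromy invariants of $V_\QQ/V$,
that is, of the torsion sections of $\shN$.

\begin{lemma}\label{homology}
$L$ has finite index in $V$, and $n\ge8$. There is a $t\in V$, which can be
taken to be zero if $\pi$ has a section, with the following properties.
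\begin{enumerate}
\item $H_1(X)=V/(L+\ZZ t)$.
\item The kernel $F$ of $H_2(X)\rightarrow H_2(B)$ contains $\ext V/R$, and the
quotient has torsion subgroup $K$. In particular there is an exact sequence
\[
0\rightarrow\Theta\rightarrow H_2(X)_{tors}\rightarrow K.
\]
\item If $k=v+V\in K$ has order $m$, it lifts to a class $Z_k\in F$ with
$2mZ_k=\pm2(mv)\wedge t$. If $e$ is a section and $t=0$ accordingly, then
$Z_k=[e+k]-[e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be a small open disk about $o$. There are local sections at the
critical values and the fibres are connected, so $X^{\#}$ has a continuous
section $s$ over $B\setminus\Delta$. Let $t\in V=H_1(\pi^{-1}(\bar\Delta))$ be
the class of $s(\partial\Delta)$.

Put $X'=X\setminus X_o$. Over the $i$th arc, the critical curve $E_i$ and the
vanishing three-tori sweep out a closed submanifold $\Lambda_i\subseteq X'$ of
real codimension two, an open disk bundle over $E_i$. By Morse-Bott theory,
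$X'\setminus\bigcup\Lambda_i$ is homotopy equivalent to a non-singular fibre. The
Gysin sequences for $\bigcup\Lambda_i\subseteq X'$ and for $X_o\subseteq X$
therefore give
\begin{gather*}
0\rightarrow\ext V/R\rightarrow H_2(X')\rightarrow\ZZ^n\rightarrow L\rightarrow0,
\qquad H_1(X')=V/L,\\
V\rightarrow H_2(X')\rightarrow H_2(X)\rightarrow\ZZ\rightarrow V/L\rightarrow
H_1(X)\rightarrow0.
\end{gather*}
In the second line $1\in\ZZ$ maps to $\pm t$, which proves (1). As $X$ has a
multisection, $t$ is torsion in $V/L$, and so $b_1(X)=0$ shows that $V/L$ is
finite.

The map $V\rightarrow H_2(X')$ takes $v$ to the tube $v\times\partial\Delta$,
whose intersection number with $\Lambda_i$, suitably oriented, is $\varphi_i(v)$.
So the composite $V\rightarrow\ZZ^n$ is injective, and the saturation of its
image is $L^*$. This proves (2), and that $n\ge8$.

For (3), translation $\tau$ by $k$ acts on $X^{\#}$, and hence on
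$H_2(X^{\#})=H_2(X)$. Let $Z_k$ be the cycle made of the disks $s+k$ and $s$,
with opposite orientations, and the annulus
$\{s(b)+uv\,|\,b\in\partial\Delta,\ 0\le u\le1\}$. Choose $v_i\in v+V$ with
$\varphi_i(v_i)=0$. Then $v_i$ is a section of $\lie$ over a neighbourhood of the
$i$th arc, including its critical endpoint. Over this neighbourhood the homotopy
$s+uv_i$ deforms $Z_k$ to the tube on $v-v_i$. Hence
$Z_k.\Lambda_i=\varphi_i(v)$, so $Z_k$ lifts $k$.

The same holds for $\tau Z_k$, which is obtained by starting from $s+k$. Thus
$\theta=\tau Z_k-Z_k$ lies in $\ext V/R$, where $\tau$ acts trivially, and
$\tau^m=1$ gives $m\theta=0$. The sum
$\sum_{j=0}^{m-1}\tau^jZ_k=mZ_k+\binom m2\theta$ telescopes to a two-torus of
class $\pm(mv)\wedge t$. Doubling gives the formula.
\end{proof}

To estimate $\Theta$, let $(c,c')$, with $c\,|\,c'$, be the type of the integral
form $\omega|_L$, and define positive integers $D,g,r$ by
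\[
D=cc',\qquad g=[V:L],\qquad \omega(\ext V)=r^{-1}\ZZ.
\]
Writing $\Pf(M)>0$ for the Pfaffian of $\omega$ on a lattice $M$, we have
$\Pf(V)=D/g$ and $|K|=D^2/g$.

For a prime $p$, renumber so that $\omega(\delta_1,\delta_2)$ generates
$c\ZZ_p$. Then $L\otimes\ZZ_p$ is an orthogonal sum $P\oplus Q$, with $P$ spanned
by $\delta_1,\delta_2$. The forms $\omega/c$ on $P$ and $\omega/c'$ on $Q$ are
unimodular. Write $\delta_i=\xi_i+\eta_i$ accordingly. Let $q_p$ be the supremum
of the powers $q=p^e$, $e\ge0$, such that
\begin{equation}\label{split}
\text{for every $i$, either $\eta_i\in qQ$ or $\xi_i\in q(c'/c)P$.}
\end{equation}

\begin{lemma}\label{lattice}
If $q_p<\infty$, then $|\Theta\otimes\ZZ_p|$ divides $cgq_p/r$ in $\ZZ_p$.
\end{lemma}

\begin{proof}
We work over $\ZZ_p$ and compute discriminants up to units, for the unimodular
wedge pairing on $\ext V$. The rank five lattice $\ker\omega\supseteq R$ is the
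orthogonal complement of a primitive vector of square $\pm2r^2D/g$. So this is
its discriminant.

For $j=1,2$ we have $\delta_j\wedge\ker\varphi_j=\delta_j\wedge Q_j$, where $Q_j$
is the projection of $\ker\varphi_j$ to $Q\otimes\QQ_p$. As $\delta_j$ and
$\varphi_j$ are primitive, $\Pf(Q_j)=\Pf(V)$. The lattices $\delta_j\wedge Q_j$
are isotropic, and $\delta_1\wedge\eta$ pairs with $\delta_2\wedge\eta'$ to
$\pm\omega(\delta_1,\delta_2)\omega(\eta,\eta')/\Pf(V)$. Hence
\begin{equation}\label{disc}
\operatorname{disc}(\delta_1\wedge\ker\varphi_1+\delta_2\wedge\ker\varphi_2)
=\omega(\delta_1,\delta_2)^4.
\end{equation}
Since (\ref{split}) fails for $pq_p$, there are an index $i$ and $\xi\in P$,
$\eta\in Q$ with $\omega(\xi_i,\xi)=q_pc'=-\omega(\eta_i,\eta)$. Then
$\delta_i\wedge(\xi+\eta)\in R$. Its component orthogonal to $P\wedge Q$ is
$\xi_i\wedge\xi+\eta_i\wedge\eta$, of square $\pm2(q_pc')^2g/D$. Together with
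(\ref{disc}), this gives a rank five sublattice of $R$ of discriminant
$2c^2q_p^2Dg$, and so of index $cgq_p/r$ in $\ker\omega$. It follows that
$\Theta=\ker\omega/R$, and that its order divides this index.
\end{proof}

\begin{theorem}\label{main}
$X_\alpha$ is a Calabi-Yau threefold with $\pi_1(X_\alpha)=\ZZ/2\ZZ$,
$h^{1,1}=h^{1,2}=2$ and
\[
H^4(X_\alpha,\ZZ)\cong H_2(X_\alpha)\cong
\ZZ^2\oplus(\ZZ/4\ZZ)^2\oplus(\ZZ/2\ZZ)^3.
\]
In particular $|\Br(X_\alpha)|=128$. The torsion subgroup is generated by the
differences of the $32$ exceptional curves.
\end{theorem}

\begin{proof}
We first determine the lattices. As $H.l=1$ and $H^2.A=8$, the form $\omega$ is
integral on $V$ with Pfaffian $4$, and $r=1$. There is a section, so
$V/L=H_1(X_\alpha)=\ZZ/2\ZZ$. The universal cover is trivial over $E_i$, hence
over the vanishing torus, so $\ker\varphi_i\subseteq L$. Thus
\begin{equation}\label{even}
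L=\varphi_i^{-1}(2\ZZ)\quad\text{for every $i$.}
\end{equation}
Choose $v\in V$ with $\varphi_1(v)=1$. Then $V=\langle\delta_1,v\rangle\oplus V_0$
orthogonally, with $\Pf(V_0)=4$, and
\[
L=\langle\delta_1,2v\rangle\oplus V_0,\qquad
L^*=\langle\tfrac12\delta_1,v\rangle\oplus\tfrac14V_0.
\]
So $(c,c')=(2,4)$, $g=2$ and $K\cong\ZZ/2\ZZ\oplus(\ZZ/4\ZZ)^2$.

Next, the fibres of $\shN$ are connected, so there is an exact sequence of
analytic sheaves $0\rightarrow\mathcal V\rightarrow\lie\rightarrow\shN
\rightarrow0$. Here $\mathcal V$ has stalk $V$ at a general point and
$\ker\varphi_i$ at the eight critical values. Its Euler characteristic is
$2\cdot4-8=0$, while $H^0(\mathcal V)=0$ and $H^2(\mathcal V)=V/L$. So
$H^1(\mathcal V)$ is finite. As $H^0(\lie)=0$, every section of $\shN$ is
torsion. Fixing one exceptional curve $e$, the others are therefore of the form
$e+k$ with $k\in K$.

By Lemma \ref{homology} (3), the differences $[e+k]-[e]$ are killed by $8$ and
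map onto $K$. Theorem \ref{basic} (3) now shows that $b_2=2$, and that
$G=H_2(X_\alpha)_{tors}$ is a $2$-group generated by the differences of
exceptional curves. All fibres have Euler characteristic zero, so $b_3=6$ and
$h^{1,1}=h^{1,2}=2$. We also have an exact sequence
\[
0\rightarrow\Theta\rightarrow G\rightarrow K\rightarrow0.
\]
Take $p=2$ in Lemma \ref{lattice}. The $\eta_i$ generate $Q$, so some
$\eta_i\notin2Q$. By (\ref{even}), $\omega(\delta_i,L)=2\ZZ$, so also
$\xi_i\notin2P$. Hence $q_2=1$, which gives $|\Theta|\le4$ and $|G|\le128$.

For the lower bound, let $\sigma$ change the signs of $x_0$ and $y_0$. It
preserves $z$, so acts on $\tilde Y$ and on $X_\alpha$ over $B$. Its fixed locus
on $Y$ is $\{x_0=y_0=0\}$, which misses the nodes. This is a non-singular
intersection of four quadrics in $\PP^5$, a curve of genus $17$. The fixed locus
of $\sigma\iota$ on $Y$ consists of the $16$ nodes with $j=0$ in (\ref{sets}),
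and the sections over these are fixed pointwise. So the fixed locus of $\sigma$
on $X_\alpha$ is the disjoint union of a curve of genus $9$ and eight rational
curves. Its total Betti number is $36$.

Let $\nu=\dim G/2G$. The torsion subgroups of $H_1,\ldots,H_4$ of $X_\alpha$ are
isomorphic to $\ZZ/2\ZZ,G,G,\ZZ/2\ZZ$. Smith's inequality (\cite{Bredon},
Chapter III) says that the total mod $2$ Betti number of the fixed locus of an
involution is at most that of the manifold. Thus
\[
36\le\dim H_*(X_\alpha,\ZZ/2\ZZ)=12+2(2+2\nu),
\]
and $\nu\ge5$. Since $G$ surjects onto $(\ZZ/4\ZZ)^2$, at least two of its cyclic
factors have order at least $4$. Together with $|G|\le128$, this forces
$G\cong(\ZZ/4\ZZ)^2\oplus(\ZZ/2\ZZ)^3$.
\end{proof}

\section{The bound}

Let $\pi:X\rightarrow B$ be any scroll fibration of a Calabi-Yau threefold, with
notation as above. We bound $D$ and the $q_p$ by comparing the degree of a bundle
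of theta functions with its jets along the zero section. This is an instance of
the slope method (\cite{Bost}; see \cite{GG} for a recent application to torsion
points). The estimate for Seshadri constants used below is due to Bauer and
Szemberg \cite{BS}, and the estimate for the integral of the volume is of the
kind used in \cite{AZ}.

\begin{proposition}\label{slope}
Suppose some non-singular fibre of $\pi$ is a simple abelian surface. Let
$M\subseteq V_\QQ$ be a monodromy invariant lattice of rank four, and write
$\varphi_i(M)=s_i\ZZ$ with $s_i>0$. Then
\[
\sum_{i=1}^ns_i^2\le\frac{60}{\sqrt7}\sqrt{\Pf(M)}.
\]
\end{proposition}

\begin{proof}
Put $d=\Pf(M)$. Over the set $B_0$ of regular values, consider the abelian
surfaces $A_b=\lie_b/M$. They are isogenous to the fibres of $\pi$. Let $m$ be
divisible enough that $m\omega$ is even on $M$. Let $\shL$ be the pull-back of the
Poincar\'e bundle to the graph of the polarization $m\omega/2$; it has class
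$m\omega$ and is trivialized along the zero section. The spaces $H^0(A_b,\shL)$
form a vector bundle $\shE$ of rank $m^2d$ on $B_0$. We give it the $L^2$ metric
defined by the canonical metric on $\shL$ and the Haar measure of mass one.

We recall its classical description (see \cite{BL}, Chapter 3). Let
$W\subseteq M$ be a primitive isotropic sublattice of rank two, so that
$\lie_b=W\otimes\CC$. The map $v\mapsto\chi_v=\pm m\omega(v,\cdot)|_W$ embeds
$M/W$ in $W^\vee=\Hom(W,\ZZ)$ with index $m^2d$. Extend $\chi_v$ complex linearly
to $\lie_b$. For the correct sign, $\beta(\chi_v)=\operatorname{Im}\chi_v(v)$
defines a positive definite quadratic form $\beta$ on $W^\vee\otimes\RR$.
Sections of $\shL$ are the holomorphic functions on $\lie_b$ satisfying
\[
f(w+v)=\exp\big(-\pi\sqrt{-1}\,\chi_v(v+2w)\big)f(w),\qquad v\in M.
\]
They have Fourier expansions indexed by $W^\vee$. For $\chi\in W^\vee$ there is a
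unique section $\theta_\chi$ supported on the coset $\chi+M/W$ and with
coefficient $1$ at $\chi$. Its coefficient at $\chi'$ in this coset has modulus
$\exp(\pi\beta(\chi)-\pi\beta(\chi'))$. Taking one $\chi$ from each coset gives
an orthogonal holomorphic frame of $\shE$, and up to a constant factor
\begin{equation}\label{norm}
\|\theta_\chi\|^2=(\det\beta)^{-1/2}\exp(2\pi\beta(\chi)).
\end{equation}
Here $\beta(\chi)$ is a harmonic function of $b$, and $\det\beta$ is a constant
times the squared Hodge norm of the frame of $\det\lie^\vee$ given by $W^\vee$.
So the first Chern form of $\shE$ is $-m^2d/2$ times that of $\det\lie^\vee$.

Near the $i$th critical value, with local coordinate $u$, choose $W$ containing
a multiple of $\delta_i$. Then $W$ is fixed by the local monodromy, and by Lemma
\ref{local} a basis of $W$ is a frame of $\lie$ also at $u=0$. Regard $\varphi_i$
as a linear function on $W^\vee\otimes\QQ=(M/W)\otimes\QQ$. Monodromy changes
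$\chi_v(v)$ by $\pm m\varphi_i(v)^2$, so
\[
\beta(\chi)=\frac m{2\pi}\varphi_i(\chi)^2\log\frac1{|u|}
+(\text{a function harmonic at $u=0$}).
\]
In each coset choose $\chi$ with $|\varphi_i(\chi)|$ minimal, and extend $\shE$
over $u=0$ by declaring these $\theta_\chi$ to be a frame. Each of their Fourier
coefficients is bounded as $u\rightarrow0$, so they extend holomorphically to
$u=0$.

By (\ref{norm}), $\|\theta_\chi\|$ grows like $|u|^{-m\varphi_i(\chi)^2/2}$, up
to a power of $\log(1/|u|)$. Since $\deg\lie^\vee=2$, the Poincar\'e-Lelong
formula gives
\[
\deg\shE=-m^2d+\frac m2\sum_{i=1}^n\sum_\chi\varphi_i(\chi)^2,
\]
where the inner sum runs over the chosen representatives. Now $\varphi_i$ maps
the group of cosets onto a cyclic subgroup of $\RR/s_i\ZZ$ whose order is
proportional to $m$. So the mean of $\varphi_i(\chi)^2$ tends to $s_i^2/12$, and
\begin{equation}\label{degree}
\deg\shE=\frac{m^3d}{24}\sum_is_i^2+o(m^3).
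\end{equation}

On the other hand, write $\shE=\bigoplus\shO_B(k_\nu)$. Suppose a section of
$\shE(-k)$ vanishes to order exactly $j$ along the zero section. Its leading
Taylor term is a non-zero section of
$(\operatorname{Sym}^j\lie^\vee)(-k)=\shO_B(j-k)^{\oplus(j+1)}$, so $j\ge k$. Fix
$b\in B_0$ with $A_b$ simple, and let $\mathfrak m$ be the ideal of its origin.
The sections of $\shE(-k)$ span a subspace of $\shE_b$ of dimension
$\#\{\nu\,|\,k_\nu\ge k\}$. Hence
\begin{equation}\label{jets}
\deg\shE\le\sum_{k\ge1}h^0(A_b,\shL\otimes\mathfrak m^k)
\le\frac{m^3}2\int_0^\infty\vol(\omega-sE)\,ds+o(m^3),
\end{equation}
where $E$ is the exceptional curve of the blow-up of $A_b$ at the origin.

An irreducible curve $C\subseteq A_b$ has geometric genus at least two. If it has
multiplicity $\mu$ at the origin, then $C^2\ge\mu^2-\mu+2\ge7\mu^2/8$. Put
$\lambda=\sqrt{\omega^2}=\sqrt{2d}$ and $\kappa=\sqrt{7/8}$. By the Hodge index
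theorem, $N=\omega-\kappa\lambda E$ is nef. Zariski decomposition and the Hodge
index theorem give $\vol(\Gamma)N^2\le(\Gamma.N)^2$ for every big class $\Gamma$.
Therefore $\lambda^{-2}\vol(\omega-s\lambda E)$ equals $1-s^2$ for $s\le\kappa$,
is at most $(1-\kappa s)^2/(1-\kappa^2)$ for $\kappa\le s\le1/\kappa$, and
vanishes for larger $s$. The integral in (\ref{jets}) is thus at most
$\lambda^3(\kappa+\kappa^{-1})/3$. Comparing with (\ref{degree}), we find
\[
\sum_is_i^2\le8\lambda(\kappa+\kappa^{-1})=60\sqrt{d/7}.\qedhere
\]
\end{proof}

\begin{theorem}\label{bound}
If a Calabi-Yau threefold $X$ carries a scroll fibration, then $|\Br(X)|\le128$.
If moreover $H_1(X)=0$, then $|\Br(X)|\le64$. These bounds are attained by
$X_\alpha$ and $V^1_{8,y}$ respectively.
\end{theorem}

\begin{proof}
Consider the graph on $\{1,\ldots,n\}$ in which $i$ and $j$ are joined when
$\omega(\delta_i,\delta_j)\neq0$ (compare \cite{Shen}, Lemma 6.2).

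Suppose first that the graph is connected. Then the logarithms
$\pm\delta_i\otimes\varphi_i$ of the local monodromies generate
$\operatorname{End}(V_\QQ)$. An endomorphism of a very general fibre commutes
with a finite index subgroup of the monodromy group, hence with these logarithms,
and so is a scalar. Thus Proposition \ref{slope} applies. Also every $q_p$ is
finite, since otherwise each $\delta_i$ would lie in $P$ or in $Q$. Let $\Sigma$
be the set of primes dividing $cgr|\Theta|$, and put $q=\prod_{p\in\Sigma}q_p$.
By Lemmas \ref{homology} and \ref{lattice},
\begin{equation}\label{order}
|\Br(X)|\le|K||\Theta|\le cD^2q/r.
\end{equation}

For a choice of signs $\sigma=(\sigma_p)_{p\in\Sigma}$, let $L_\sigma$ be the
lattice which equals $P\oplus q_p^{\sigma_p}Q$ at each $p\in\Sigma$ and agrees
with $L$ at all other primes. Let $J_p=\{i\,|\,\eta_i\notin q_pQ\}$, and let
$\rho_i$ be the product of the $q_p^{\sigma_p}$ over those $p\in\Sigma$ with
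$i\in J_p$. Condition (\ref{split}) shows, one prime at a time, that
\[
\rho_i\delta_i\in L_\sigma,\qquad\varphi_i(L_\sigma)\subseteq\rho_i\ZZ.
\]
So $L_\sigma$ is monodromy invariant, and so is its dual $M$ with respect to
$\omega$. For this lattice $s_i\ge\rho_i^{-1}$ and
$\Pf(M)^{-1}=D\prod q_p^{2\sigma_p}$. Proposition \ref{slope} gives
\[
\sqrt D\,\sum_{i=1}^n\prod_{p\in\Sigma}q_p^{\pm\sigma_p}\le\frac{60}{\sqrt7},
\]
with the minus sign taken when $i\in J_p$. Averaging over all $\sigma$, we get
\[
n\sqrt D\prod_{p\in\Sigma}\frac{q_p+q_p^{-1}}2\le\frac{60}{\sqrt7}.
\]
Now $n\ge8$, and $((x+x^{-1})/2)^4\ge x$ for every positive integer $x$. Taking
fourth powers, $D^2q\le(225/28)^2<65$. So $D^2q\le64$, and $c^2\le D\le8$ gives
$c\le2$. By (\ref{order}), $|\Br(X)|\le128$.

If $|\Br(X)|>64$, then (\ref{order}) forces $c=2$, $r=1$, and the map
$H_2(X)_{tors}\rightarrow K$ to be surjective. Each $Z_k$ then differs from a
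torsion class by an element of $\ext V/R$, so $c_1(H)/(H.l)$ takes an integer
value on it. By Lemma \ref{homology} (3), $\omega(L^*,t)\subseteq\ZZ$. Hence
$t\in L$ and $H_1(X)=V/L$. This group is non-zero, because
$\omega(\delta_1,V)=\ZZ$ while $\omega$ is even on $L$.

Now suppose the graph is disconnected. Its components span mutually orthogonal
subspaces whose sum is $V_\QQ$. So there are two of them, spanning symplectic
planes $V_1$ and $V_2$. Write $L=L_1\oplus L_2$ and $c_j=\Pf(L_j)$, and let $n_j$
be the number of $\delta_i$ in $V_j$. The $V_j$ are non-isomorphic irreducible
local systems, and hence sub-variations of Hodge structure (\cite{Deligne}, \S4).
An invariant lattice $M\subseteq V_1$ therefore defines a semistable elliptic
surface. It has a fibre of type $I_k$, $k=s_i^2/\Pf(M)$, for each
$\delta_i\in V_1$, where $\varphi_i(M)=s_i\ZZ$. Its Lie algebra is a direct
summand $\shO_B(-1)$ of $\lie$, so these integers $k$ add up to $12$.

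Taking $M=L_1$ gives $n_1c_1=12$. Such a surface has at least four singular
fibres (\cite{Beau}), so $c_1\le3$. Taking for $M\subseteq c_1^{-1}L_1$ the
projection of $V$, we have $s_i=1$, so $\Pf(M)=1/c_1$ and $M=c_1^{-1}L_1$. Thus
$V/L$ surjects onto $(\ZZ/c_1\ZZ)^2$. The same holds for $c_2$. In particular
$|K|=c_1^2c_2^2/g\le c_2^2$.

The saturation of $R$ is the rank four integral lattice
$\ext V\cap(V_1\wedge V_2)$. At each prime we may apply (\ref{disc}) to two of
the $\delta_i$ which generate $L_1\otimes\ZZ_p$, and this gives
$|\Theta|\le c_1^2$. So $|\Br(X)|\le c_1^2c_2^2\le81$. If $H_1(X)=0$, then $V/L$
is cyclic by Lemma \ref{homology} (1), so $c_1=c_2=1$ and $\Br(X)=0$.
\end{proof}

\begin{remark}
The two extremal threefolds both have $n=8$ and $D=8$. They correspond to the two
types of symplectic lattice with Pfaffian $8$: the vanishing cycles span a
lattice of type $(1,8)$ for $V^1_{8,y}$ and of type $(2,4)$ for $X_\alpha$. The
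extra factor of two is the number $c$ in (\ref{order}). Theorem \ref{bound} does
not cover abelian fibrations with reducible or more degenerate fibres, or with
rulings of unequal degrees.
\end{remark}

\end{document}
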